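# Maximal rank for general matrices of forms: Steiner bundles, kernel bundles and Fröberg's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coskun, Huizenga and Smith proved that a general map $\bigoplus\mathcal O(d_i)\to\bigoplus\mathcal O(e_j)$ on $\mathbb P^n$, with $0\le d_i<e_j$, has maximal rank on global sections when the number of summands is very large. For matrices of linear forms we determine exactly when maximal rank holds. This proves their conjecture that the general Steiner bundle has natural cohomology. For arbitrary degrees, put $d=\max d_i$ and $e=\min e_j$. We bound the required number of summands in terms of $n$ and $e/(e-d)$ alone, and we remove the hypothesis entirely when $e\ge 2d+n$. As a consequence, Fröberg's conjecture holds for $s\ge\binom{2n}{n}$ general forms of any one degree in $n+1$ variables.

## 1. Introduction

Let $S=\mathbb C[x_0,\dots,x_n]$ with $n\ge1$, and let $N_k=\dim S_k=\binom{n+k}{n}$. On $\mathbb P^n$ consider
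$$V_1=\bigoplus_{i=1}^s\mathcal O(d_i),\qquad V_2=\bigoplus_{j=1}^t\mathcal O(e_j),\qquad s,t\ge1,\quad 0\le d_i<e_j\ \text{ for all } i,j.$$
Put
$$d=\max_i d_i,\qquad e=\min_j e_j,\qquad h_1=h^0(V_1),\qquad h_2=h^0(V_2),\qquad h=\max(h_1,h_2).$$
We say that $M:V_1\to V_2$ has *maximal rank* if $H^0(M)$ is injective or surjective.

If $s\ge t+n$, a general $M$ is a surjection of bundles. Its kernel $V$ has $H^i(V)=0$ for $i\geq 2$. Maximal rank then says that $h^0(V)=\max(\chi(V),0)$ and $h^1(V)=\max(-\chi(V),0)$.

### Previous results

Coskun, Huizenga and Smith [CHS, Theorems 1.1 and 2.7] proved that a general $M$ has maximal rank if
$$h\ \ge\ \tfrac14\,N_d\,N_{\max e_j}\sum_{k\in\{d_1,\dots,d_s\}}N_k^2. \tag{1}$$
The right side is at least $\frac14N_d^3N_e$. I know of no better bound in this generality.

A *Steiner bundle* is a locally free cokernel of an injection $\mathcal O(-1)^t\to\mathcal O^{t+r}$, with $r\ge n$. A bundle has *natural cohomology* if each of its twists has at most one nonzero cohomology group. Conjecture 1.4 of [CHS] states that the general Steiner bundle has natural cohomology. It is established in [CHS] in three cases:

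- when $n=2$, using [GH];
- when $n$ divides $r$;
- after $(r,t)$ is replaced by a large multiple.

The first nontrivial twist was studied by Ellia and Hirschowitz [EH].

For $t=1$ the problem is part of Fröberg's conjecture [Fr]. This predicts that the quotient of $S$ by general forms of degrees $a_1,\dots,a_s$ has Hilbert series $\prod_i(1-z^{a_i})/(1-z)^{n+1}$, truncated at the first nonpositive coefficient. It is known for $n\le2$ [Fr, An] and for $s\le n+2$ [St]. For forms of one degree $a$, the following is also known.

- The prediction holds in degree $a+1$ (Hochster–Laksov [HL]).
- It holds in degree $a+k$ when $|s-N_{a+k}/N_k|\ge N_k$ (Nenashev [Ne]). Other numerical criteria are in [Au, MM].
- It holds in degree $a+2$ if $a>2$, and through degree $2a-1$ if $n$ is sufficiently large in terms of $a$ (Boij–Dannetun–Lundqvist [BDL]).
- In four variables it holds for $a\le9$, and for six forms with $a\le30$ (see Wang [Wa]).

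### New results

**Theorem A.** *A general map $\mathcal O(d)^s\to\mathcal O(d+1)^t$ on $\mathbb P^n$, with $d\geq0$, fails to have maximal rank if and only if $0<s-t<n$ and $d\ge t$. In particular, for all $r\ge n$ and $t\ge1$, the general Steiner bundle has natural cohomology.*

**Theorem B.** *A general map $V_1\to V_2$ has maximal rank if any one of the following holds.*

**(a)** *$e\ge2d+n$, with no condition on $s$ and $t$.*

**(b)** $\displaystyle h\ge\frac{e}{e-d}\,N_d^2$.

**(c)** *$\displaystyle h\ge\frac{d+b}{b}\cdot\frac{N_dN_e}{N_{e-d-b}}$ for some integer $b$ with $1\le b\le e-d$.*

*Condition* (c) *holds whenever $h\ge R\,N_d$, where*
$$R=3(n+1)\left(\frac{e+1}{e-d}\right)^{n+1}.$$
*In particular, it holds if $V_2$ has rank at least $R$, or if $V_1$ has at least $R$ summands $\mathcal O(d)$.*

The bound in (b) is strictly smaller than the bound in (1) for all $n\ge2$ and $d\ge1$, because $e/(e-d)\le d+1<N_dN_e/4$. For $d=0$, condition (b) is automatic.

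Part (c) shows that a bounded number of summands suffices when $d$ and $e$ grow proportionally. For $\mathcal O(d)^s\to\mathcal O(2d)^t$ with $n$ fixed, (1) requires $h$ of order $d^{4n}$. Part (c) requires only order $d^n$, the order of a single summand.

**Theorem C.** *Consider $s$ general forms of positive degrees in $n+1$ variables, and let $a$ be the smallest degree.*

1. *Fröberg's prediction holds in every degree $m\le 2a-\min\{n,\ 1+\sqrt{a\log_2a}\}$.*
2. *If all the forms have degree $a\ge n$ and $s\ge N_{2a-n}/N_{a-n}$, the prediction holds in all degrees. In particular it holds for all $s>2^n$ once $a$ is large in terms of $n$.*
3. *If all the forms have degree $a$ and $s\ge\min\{\binom{2n}{n},\ n(n+1)2^{n+1}\}$, the prediction holds in all degrees, whatever the value of $a$.*

In four variables, for example, the conjecture holds for $s\ge20$ forms of any one degree, and for $s\ge9$ forms of one degree $a\ge14$. To my knowledge, no threshold on $s$ independent of $a$ was previously known for any $n\ge3$.

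Some hypothesis is needed in these theorems, by the following standard observation.

**Lemma 1.1.** *If $0<s-t<n$ and $d\ge t(e-d)$, a general map $M:\mathcal O(d)^s\to\mathcal O(e)^t$ does not have maximal rank.*

*Proof.* The signed maximal minors of $t+1$ columns give a nonzero syzygy of degree $t(e-d)\le d$. So $H^0(M)$ is not injective.

The ideal of maximal minors has height at most $s-t+1\le n$, so $M$ drops rank at some point of $\mathbb P^n$. Since $\mathcal O(e)^t$ is globally generated, $H^0(M)$ is not surjective. ∎

Thus, for $n\ge2$, Theorem B(a) cannot be extended to any $e\le2d$. Moreover, the required number of summands must grow at least linearly in $e/(e-d)$. I do not know whether (a) holds for all $e>2d$, and I do not claim that the exponent in $R$ is optimal.

### Methods and credit

The matrices used for Theorem A are of generalized Schwarzenberger type [Ar]. The new point is to construct them from a semistable bundle on an elliptic curve.

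Theorem B uses an incidence correspondence, as do [HL, CHS, BDL]. Those papers parametrize elements of the kernel. We instead parametrize functionals on the cokernel, and bound the strata using the tangent spaces to catalecticant loci (compare [IK]). The decomposition of monomials in Lemma 3.4 is the Frobenius decomposition, recently applied to Hilbert functions by Dinh and Hà [DH].

## 2. Proof of Theorem A

Put $r=s-t$.

### Matrices from curves

Let $C$ be a smooth projective curve, and let $E$ be a globally generated bundle on $C$ of rank $n$ and degree $r$. Then $n+1$ general sections generate $E$, because failure to generate a given fiber is a condition of codimension two. We obtain an exact sequence of bundles
$$0\to L^{-1}\xrightarrow{\ \sum_i\sigma_i\otimes x_i\ }\mathcal O_C\otimes S_1\to E\to0,$$
where $L=\det E$ and $\sigma_0,\dots,\sigma_n\in H^0(L)$.

At each point of $C$, the symmetric algebra of the fiber of $E$ is the quotient of $S$ by a nonzero linear form. Hence, for each $d\ge0$, multiplication by $\sum_i\sigma_i\otimes x_i$ gives an exact sequence
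$$0\to L^{-1}\otimes S_d\to\mathcal O_C\otimes S_{d+1}\to\operatorname{Sym}^{d+1}E\to0 .$$

Let $F$ be a line bundle of negative degree with $h^1(F)=t$. By Riemann–Roch, $h^1(F\otimes L^{-1})=t+r=s$. Put $G=F\otimes\operatorname{Sym}^{d+1}E$. Tensoring the last sequence with $F$ and taking cohomology gives
$$0\to H^0(G)\to H^1(F\otimes L^{-1})\otimes S_d\xrightarrow{\ M\ }H^1(F)\otimes S_{d+1}\to H^1(G)\to0 .$$
Here $M=\sum_iH^1(\sigma_i)\otimes x_i$ is a $t\times s$ matrix of linear forms.

Maximal rank is an open condition. It therefore suffices to choose $C,E,F$ so that $H^0(G)=0$ or $H^1(G)=0$.

### The case $r=n$

This case is known from [CHS], and it also follows from the construction. Take $C=\mathbb P^1$, $E=\mathcal O(1)^n$ and $F=\mathcal O(-t-1)$. Then $G$ is a sum of copies of $\mathcal O(d-t)$, so it has at most one nonzero cohomology group.

### The case $r>n$

Let $C$ be an elliptic curve. We use two standard facts.

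- There are semistable bundles on $C$ of every positive rank and every degree [At, Tu].
- Symmetric powers of a semistable bundle on a complex curve are semistable [La, §6.4].

A semistable bundle of negative slope has $H^0=0$. Since $K_C$ is trivial, Serre duality shows that one of positive slope has $H^1=0$.

Choose $E$ semistable of rank $n$ and degree $r$. For every $c\in C$, the bundle $E(-c)$ has slope $r/n-1>0$, so $H^1(E(-c))=0$. Thus $E$ is globally generated.

Take $F$ of degree $-t$. Then $G$ is semistable of slope $(d+1)r/n-t$. If this slope is nonzero, we are done.

Suppose the slope is zero. A nonzero section of $G$ is a nonzero map $F^{-1}\to\operatorname{Sym}^{d+1}E$ between semistable bundles of slope $t$. Such a map forces $F^{-1}$ to be one of the finitely many stable Jordan–Hölder factors of $\operatorname{Sym}^{d+1}E$. Since $\operatorname{Pic}^{-t}(C)$ is infinite, we can choose $F$ with $H^0(G)=0$.

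### The case $r<n$

If $r\le0$, a general $M$ is injective as a map of free modules.

Let $0<r<n$. If $d\ge t$, maximal rank fails by Lemma 1.1. If $d<t$, then $(t+n)N_d\le tN_{d+1}$, so a general $t\times(t+n)$ matrix is injective in degree $d$ by the case $r=n$. Deleting columns preserves injectivity. This proves the first assertion of Theorem A.

### Natural cohomology

Let $r\ge n$, and let $V$ be the kernel of a general map $\mathcal O^{t+r}\to\mathcal O(1)^t$.

Choose $d_0\geq 0$ with $r(d_0+1)\ge tn$, that is, with $sN_{d_0}\ge tN_{d_0+1}$. A general matrix has maximal rank in each of the finitely many degrees $0\le d\le d_0$. It is surjective in degree $d_0$, hence in all higher degrees. So $V(d)$ has at most one nonzero cohomology group for every $d\ge0$.

The defining sequence shows that $V(-1)$ has only $H^1$, and that $H^i(V(d))=0$ for $d\le-2$ and $i<n$. Thus $V$ has natural cohomology. By Serre duality, so does the Steiner bundle $V^*$. ∎

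## 3. Products of spaces of forms

For a subspace $U\subseteq S_k$, write $\delta(U)=\dim U/N_k$. The product $UW$ of two subspaces means the span of all products of their elements.

A subspace of $S_k$ is *strongly stable* if it is spanned by monomials, and its set of monomials is closed under replacing a factor $x_j$ by $x_i$ with $i<j$. In characteristic zero, these are exactly the subspaces fixed by the Borel subgroup $B$ of triangular substitutions $x_j\mapsto\sum_{i\le j}c_{ij}x_i$ [Ei, Theorem 15.23].

**Lemma 3.1.** *Let $U\subseteq S_k$ and $W\subseteq\bigoplus_{j=1}^tS_{m_j}$ be subspaces. There are strongly stable subspaces $U'\subseteq S_k$ and $W'_j\subseteq S_{m_j}$ such that*
$$\dim U'=\dim U,\qquad\sum_j\dim W_j'=\dim W,\qquad\sum_j\dim U'W'_j\le\dim UW .$$

*Proof.* In the appropriate product of two Grassmannians, consider the pairs $(U',W')$ with $\dim U'W'\le\dim UW$. They form a nonempty closed set. This set is invariant under the connected solvable group $B\times(\mathbb C^*)^t$, where the second factor scales the summands $S_{m_j}$.

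By Borel's fixed point theorem there is a fixed pair. Invariance under $(\mathbb C^*)^t$ gives $W'=\bigoplus_jW_j'$. Invariance under $B$ gives strong stability. ∎

**Lemma 3.2.** *For $U\subseteq S_k$ and $W\subseteq S_l$ we have $\delta(UW)\ge\delta(U)\delta(W)$. In particular, $\delta(S_lU)\ge\delta(U)$.*

*Proof.* By Lemma 3.1 we may assume that $U$ and $W$ are strongly stable. Let $y_1,\dots,y_n,z_1,\dots,z_{k+l}$ be independent uniform random variables in $[0,1]$. Put $\iota(j)=\#\{i:y_i<z_j\}$, and define
$$\mu=\prod_{j\le k}x_{\iota(j)},\qquad\nu=\prod_{j>k}x_{\iota(j)} .$$

The monomial $\mu$ records the interleaving pattern of the $n$ points $y_i$ with the $k$ points $z_1,\dots,z_k$. All $N_k$ patterns are equally likely, so $\mu$ is uniform among the monomials of degree $k$. Likewise $\nu$ and $\mu\nu$ are uniform in degrees $l$ and $k+l$.

Increasing any $y_i$, or any $1-z_j$, cannot increase any of the indices $\iota(1),\dots,\iota(k+l)$. By strong stability, the events $\{\mu\in U\}$ and $\{\nu\in W\}$ are therefore increasing in the independent variables $y_i$ and $1-z_j$.

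Harris's inequality says that increasing events in independent variables are nonnegatively correlated [EPW, Theorem 2.1]. Hence
$$\delta(UW)=\Pr(\mu\nu\in UW)\ge\Pr(\mu\in U,\ \nu\in W)\ge\delta(U)\delta(W).\qquad∎$$

The next lemma is a quantitative form of [CHS, Lemma 2.4].

**Lemma 3.3.** *Let $U\subseteq S_k$ and $b\ge1$. Put $p=\delta(U)$ and $q=\delta(S_bU)$. Then*
$$q-p\ \ge\ \frac{b}{k+b}\,q(1-p).$$

*Proof.* We may assume $U\ne0$. For a nonzero space of forms of degree $k$, define
$$\omega(U)=k\cdot\frac{\operatorname{codim}U}{\dim U}.$$
The assertion is equivalent to $(k+b)p(1-q)\le kq(1-p)$, that is, to $\omega(S_bU)\le\omega(U)$. So it suffices to prove $\omega(S_1U)\le\omega(U)$.

We use induction on $n+k$, allowing $n=0$. The claim is clear if $U=S_k$, which covers $n=0$ and $k=0$.

Macaulay's theorem says that, among subspaces of $S_k$ of a given dimension, $\dim S_1U$ is minimized by the span of the lexicographically largest monomials [BH, §4.2]. So assume that $U\ne S_k$ is such a span. There are two cases.

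*Case 1: $U=x_0U'$ with $0\ne U'\subseteq S_{k-1}$.* If $k=1$, then $\omega(U)=\omega(S_1U)=n$. If $k\ge2$, the identity $kN_k=(n+k)N_{k-1}$ gives
$$\omega(U)=n+\frac{n+k}{k-1}\,\omega(U'),\qquad\omega(S_1U)=n+\frac{n+k+1}{k}\,\omega(S_1U').$$
The claim follows by induction, since $\frac{n+k+1}{k}\le\frac{n+k}{k-1}$.

*Case 2: $U=x_0S_{k-1}\oplus\bar U$, where $\bar S=\mathbb C[x_1,\dots,x_n]$ and $0\ne\bar U\subsetneq\bar S_k$.* Here $S_1U=x_0S_k\oplus\bar S_1\bar U$. This is a proper subspace, as it does not contain $x_n^{k+1}$. Using $N_{k-1}=\frac kn\dim\bar S_k$, we find
$$\frac n{\omega(U)}=1+\frac{n+k}{\omega(\bar U)},\qquad\frac n{\omega(S_1U)}=1+\frac{n+k+1}{\omega(\bar S_1\bar U)},$$
where $\omega$ on the right is computed in $\bar S$. The claim again follows by induction. ∎

**Lemma 3.4.** *If $U\subseteq S_k$ and $m\ge2k+n$, then $\delta(S_{m-2k}U^2)\ge\delta(U)$.*

*Proof.* Fix a monomial order. Let $I$ be the ideal generated by the initial monomials of the nonzero elements of $U$. Then $\delta(I_k)=\delta(U)$, and Lemma 3.2 gives $\delta(I_l)\ge\delta(U)$ for all $l\ge k$.

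Every monomial of degree $m$ can be written uniquely as $\varepsilon\mu^2$ with $\varepsilon$ squarefree. Since $\deg\varepsilon\le n+1$, we have $2\deg\mu\ge2k-1$, so $\deg\mu\ge k$.

For each $\varepsilon$ that occurs, $\mu$ runs over all monomials of one degree, and that degree is at least $k$. Hence $\mu\in I$ for a proportion at least $\delta(U)$ of the monomials of degree $m$.

If $\mu\in I$, write $\mu=\nu\operatorname{in}(f)$ with $f\in U$ and $\nu$ a monomial. Then $\varepsilon\mu^2$ is the initial monomial of $\varepsilon\nu^2f^2\in S_{m-2k}U^2$. So this space has at least $\delta(U)N_m$ distinct initial monomials. ∎

## 4. Proof of Theorem B

### A criterion

Put $Y=H^0(V_2)=\bigoplus_jS_{e_j}$ and $P=\bigoplus_jS_{e_j-d}$. A functional $\phi\in Y^*$ defines a bilinear form
$$\beta_\phi:S_d\times P\to\mathbb C,\qquad\beta_\phi(f,w)=\phi(fw).$$
Let $U_\phi\subseteq S_d$ and $W_\phi\subseteq P$ be its left and right kernels. Both have codimension $\operatorname{rk}\beta_\phi$. Thus, with $p=\delta(U_\phi)$,
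$$\operatorname{codim}W_\phi=(1-p)N_d. \tag{2}$$

**Proposition 4.1.** *Suppose that for every $\phi\in Y^*$, with $p=\delta(U_\phi)$, there is a number $q\in[p,1]$ such that*
$$\dim U_\phi W_\phi\ \ge\ qh_2-(q-p)h. \tag{3}$$
*Then a general map $V_1\to V_2$ has maximal rank.*

*Proof.* Let $\mathcal H=\operatorname{Hom}(V_1,V_2)$, and let $c=\dim\operatorname{coker}H^0(M)$ for general $M\in\mathcal H$. We must show that $c\le\max(0,h_2-h_1)$. Consider
$$Z=\{(M,\phi)\in\mathcal H\times Y^*:\ \phi\circ H^0(M)=0\}.$$
Projection to $\mathcal H$ gives $\dim Z\ge\dim\mathcal H+c$. To bound $\dim Z$ from above, partition $Y^*$ into the locally closed sets $\Sigma_\rho=\{\phi:\operatorname{rk}\beta_\phi=\rho\}$.

*The strata.* The variety of bilinear forms of rank exactly $\rho$ is smooth. Its tangent space at a form consists of the forms that vanish on the product of the two kernels. The map $\phi\mapsto\beta_\phi$ is linear, so every Zariski tangent vector to $\Sigma_\rho$ at $\phi$ annihilates $U_\phi W_\phi$. Hence
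$$\dim_\phi\Sigma_\rho\le h_2-\dim U_\phi W_\phi\le(1-q)h_2+(q-p)h. \tag{4}$$

*The fibers.* The $i$-th column of $M$ is an arbitrary element $m_i\in P_i=\bigoplus_jS_{e_j-d_i}$. We have $(M,\phi)\in Z$ exactly when each $m_i$ lies in the right kernel of the pairing
$$S_{d_i}\times P_i\to\mathbb C,\qquad(f,w)\mapsto\phi(fw).$$
This imposes $(1-\delta(U_i))N_{d_i}$ independent linear conditions on $m_i$, where $U_i$ is the left kernel of that pairing.

We have $S_{d-d_i}U_i\subseteq U_\phi$, so $\delta(U_i)\le p$ by Lemma 3.2. Summing over $i$, the fiber of $Z$ over $\phi$ has codimension at least $(1-p)h_1$ in $\mathcal H$.

*Conclusion.* The number $p$ is constant on each stratum. Choose a stratum whose preimage in $Z$ has dimension $\dim Z$, and apply (4) at a point where that stratum has maximal local dimension. For the corresponding $p$ and $q$ we get
$$c\le(1-q)h_2+(q-p)h-(1-p)h_1 .$$
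If $h=h_2$, the right side is $(1-p)(h_2-h_1)\le h_2-h_1$. If $h=h_1$, it is $(1-q)(h_2-h_1)\le0$. ∎

Now fix $\phi$, and write $U=U_\phi$, $W=W_\phi$ and $p=\delta(U)$. We verify (3) under each hypothesis of Theorem B.

### Proof of (a)

Let $u\in U$ and $g\in\bigoplus_jS_{e_j-2d}$. For every $f\in S_d$,
$$\beta_\phi(f,ug)=\phi(fug)=\beta_\phi(u,fg)=0 .$$
So $ug\in W$. It follows that $UW\supseteq\bigoplus_jS_{e_j-2d}U^2$.

Since every $e_j\ge2d+n$, Lemma 3.4 gives $\dim UW\ge ph_2$. This is (3) with $q=p$. ∎

### Proof of (b)

Let $q=\delta(S_{e-d}U)$. By Lemma 3.2 we have $q\geq p$, and $UP=\bigoplus_jS_{e_j-d}U$ has dimension at least $qh_2$.

The space $UP/UW$ is a quotient of $U\otimes(P/W)$. By (2), hypothesis (b) and Lemma 3.3, its dimension is at most
$$p(1-p)N_d^2\ \le\ q(1-p)\,\frac{e-d}{e}\,h\ \le\ (q-p)h .$$
This gives (3). ∎

### Proof of (c)

Apply Lemma 3.1 to $U$ and $W$ to obtain $U'\subseteq S_d$ and $W'_j\subseteq S_{e_j-d}$. Let $c_j=\operatorname{codim}W_j'$. By (2), $\sum_jc_j=(1-p)N_d$. Put $q=\delta(S_bU')\ge p$ and
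$$T_j=\{f\in S_{e_j-d-b}:\ x_n^bf\in W'_j\}.$$

The space $T_j$ is spanned by monomials and has codimension at most $c_j$. Strong stability of $W'_j$ gives $S_bT_j\subseteq W_j'$. Therefore $U'W'_j\supseteq(S_bU')T_j$, and Lemma 3.2 yields
$$\dim U'W'_j\ \ge\ qN_{e_j}\left(1-\frac{c_j}{N_{e_j-d-b}}\right)\ \ge\ qN_{e_j}-q\,c_j\,\frac{N_e}{N_{e-d-b}}.$$
The last step holds because $N_m/N_{m-d-b}=\prod_{i=1}^n\frac{m+i}{m-d-b+i}$ decreases as $m$ increases.

Sum over $j$, then use hypothesis (c) and Lemma 3.3:
$$\dim UW\ \ge\ qh_2-q(1-p)\frac{N_dN_e}{N_{e-d-b}}\ \ge\ qh_2-q(1-p)\frac b{d+b}\,h\ \ge\ qh_2-(q-p)h .$$
This is (3).

It remains to check the bound $R$. Put $a=e-d$ and $b=\lceil a/(n+1)\rceil$. Then $1\le b\le a$ and $a-b+1>na/(n+1)$. Hence
$$\frac{d+b}b\le\frac{(n+1)e}{a},\qquad
\frac{N_e}{N_{a-b}}\le\left(\frac{e+1}{a-b+1}\right)^n\le\left(1+\frac1n\right)^n\left(\frac{e+1}a\right)^n .$$
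The product of these two bounds is at most $R$, so $h\ge RN_d$ implies (c). The last sentence of Theorem B follows because $h_2\ge tN_d$ and each summand $\mathcal O(d)$ contributes $N_d$ to $h_1$. ∎

## 5. Proof of Theorem C

Let $I$ be generated by general forms of degrees $a_1,\dots,a_s$, and set $N_k=0$ for $k<0$.

For $m<2a$, the coefficient of $z^m$ in Fröberg's untruncated series is $N_m-\sum_iN_{m-a_i}$. The ratio $\sum_iN_{m-a_i}/N_m$ is nondecreasing in $m$. So the prediction in these degrees is
$$\dim(S/I)_m=\max\Big(0,\ N_m-\sum_iN_{m-a_i}\Big).$$
This is trivial for $m<a$. For $m=a+d$ with $0\le d<a$, it says that a general map
$$\bigoplus_{a_i\le m}\mathcal O(m-a_i)\to\mathcal O(m)$$
has maximal rank. Here $e=m$, $e-d=a$ and $h\ge N_e$. By Theorem B(a), and by Theorem B(c) with $b=1$, the prediction holds in degree $a+d$ if
$$d\le a-n\qquad\text{or}\qquad(d+1)N_d\le N_{a-1}. \tag{5}$$

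**Part 1.** Put $j=a-d=2a-m$, so that $1\le j\le a$. If $j\ge n$, the first condition in (5) holds. Otherwise $n>j\ge1+\sqrt{a\log_2a}$. Using $1+x\ge2^x$ on $[0,1]$, we get
$$\frac{N_{a-1}}{N_d}=\prod_{k=d+1}^{a-1}\Big(1+\frac nk\Big)\ge\Big(1+\frac ja\Big)^{j-1}\ge2^{j(j-1)/a}\ge a\ge d+1 .$$
So the second condition in (5) holds.

From now on, all the forms have degree $a$. If $d\geq 0$ satisfies (5), so does every smaller nonnegative value. If in addition $s\ge N_{a+d}/N_d$, then $S/I$ and the prediction both vanish in degree $a+d$, and hence in all higher degrees. The full conjecture then follows.

**Part 2.** Take $d=a-n$. The required bound on $s$ is
$$\frac{N_{2a-n}}{N_{a-n}}=\prod_{i=1}^n\frac{2d+n+i}{d+i}=2^n\prod_{i=1}^n\left(1+\frac{n-i}{2(d+i)}\right). \tag{6}$$
This tends to $2^n$ as $a\to\infty$. For $n=3$ it equals $8+12/(a-2)$.

**Part 3.** First suppose $s\ge\binom{2n}n=N_n$. If $a\le n$, the forms span $S_a$, and the prediction holds. If $a\ge n$, Part 2 applies, because (6) is nonincreasing in $d$ and equals $\binom{2n}n$ at $d=0$.

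Now suppose $s\ge n(n+1)2^{n+1}$. If $a>n^2$, then $d=a-n>n(n-1)$. So (6) is at most $2^n\exp\big(n(n-1)/(4d)\big)<2^{n+1}$, and Part 2 applies.

If $a\le n^2$, let $d\ge0$ be the largest integer with $(d+1)N_d\le N_{a-1}$. Then $d\le a-1$, and maximality gives
$$N_{a-1}<(d+2)N_{d+1}\le2(d+n+1)N_d\le2(a+n)N_d .$$
Also $N_{a+d}\le N_{2a-1}\le2^nN_{a-1}$. Therefore
$$\frac{N_{a+d}}{N_d}\le2^{n+1}(a+n)\le n(n+1)2^{n+1}\le s .$$
Since $d$ satisfies (5), the conjecture follows. ∎
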